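\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remdef}[theorem]{Remark/Definition}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}

\title{A short proof of the lifting theorem for valued hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_1$ and $K_2$ be complete discrete valued fields of mixed characteristic $(0,p)$ with perfect residue fields. J.~Lee proved that a homomorphism over $p$ from the $n$-th valued hyperfield of $K_1$ to the $m$-th valued hyperfield of $K_2$ has a unique lifting to the fields once $m$ exceeds an explicit bound. We give a short proof, which uses only the facts needed to define that bound. It avoids Teichm\"uller representatives, digit expansions and iterated multivalued sums.

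The proof also lowers the bound. In terms of the ramification indices, $m>2e_2\nu_p(e_1)$ is enough. Lee's theorem on tamely ramified fields, which had a separate proof, becomes a special case.
\end{abstract}

\maketitle

\section{Introduction}
This article is about recovering an embedding of valued fields from a homomorphism of their valued hyperfields. For a discrete valued field $K$ with maximal ideal $\fm$, the $n$-th valued hyperfield is $\CH_n(K)=K/(1+\fm^n)$. It inherits from $K$ a multiplication, a valuation and a multivalued addition. We give a short proof of J.~Lee's lifting theorem for these structures (see Theorem \ref{thm:main} and Corollaries \ref{cor:tame} and \ref{cor:general}).

M.~Krasner in \cite{Kr} used valued hyperfields to compare local fields of different characteristics. P.~Deligne in \cite{De} worked instead with the residue rings $R/\fm^n$ and some extra data, and J.~Tolliver in \cite{To} proved that the two approaches are equivalent. J.~Lee and W.~Lee in \cite{LL} lifted homomorphisms of sufficiently long residue rings to the fields. Lee then proved the following. Part (1) is the main theorem of \cite{Le}, and all terms are defined in Section \ref{sec:prelim}.

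\begin{fact}[{\cite[Theorems 3.18 and 3.7]{Le}}]\label{fact:Lee}
Let $K_1,K_2$ be complete discrete valued fields of mixed characteristic $(0,p)$, with perfect residue fields and ramification indices $e_1,e_2$. Let $f:\CH_n(K_1)\to\CH_m(K_2)$ be a homomorphism over $p$.
\begin{enumerate}
\item If $m>M(K_1)e_1e_2$, then $f$ has a unique lifting $K_1\to K_2$.
\item If $p\nmid e_1$, then $f$ is induced by a unique homomorphism $K_1\to K_2$.
\end{enumerate}
\end{fact}

The proof in \cite{Le} works inside the hyperfields. A limit argument shows that $f$ preserves Teichm\"uller representatives, and the functoriality of Witt rings gives a map on the unramified part. Digit expansions are then pushed through iterated multivalued sums three times: for the Witt ring, for an Eisenstein polynomial, and for a change of uniformizer. Part (1) ends with Krasner's lemma. Part (2) needs another argument, with a radical uniformizer and Hensel's lemma, adapted from F.-V.~Kuhlmann \cite{Ku}. The later extension to imperfect residue fields in \cite{Le2} also rests on expansions in chosen representatives, and keeps the two cases. This suggests a question.

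\begin{question}\label{q}
Is there one argument for both parts of Fact \ref{fact:Lee} which needs no computation with multivalued sums?
\end{question}

We give such an argument. It keeps the plan of \cite{LL,Le}, which is to lift the Witt ring $W$ first and a uniformizer $\pi$ second, and replaces the work by three observations.
\begin{itemize}
\item Reduced modulo $\fm_2^m$, the map $f$ is an ordinary ring homomorphism on the valuation ring. This is the only use of the multivalued addition.
\item On $W$, a ring homomorphism lifts uniquely from one level to the next by the formula $x^p+py\mapsto X^p+pY$. This gives the map on $W$, its compatibility with $f$ and its uniqueness together.
\item The Eisenstein equation of $\pi$ can be divided by $p$ before $f$ is applied, because $f$ is over $p$. This gains a factor $p$ of precision, which is exactly what brings part (2) within reach of the proof of part (1).
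\end{itemize}
After this, $f$ is evaluation of polynomials at an approximate root, and its lifting is evaluation at the nearest true root.

Several ingredients have earlier sources. The passage from hyperfields to rings underlies \cite{De,To}, and is used for isometric homomorphisms in \cite[Section 4]{Le}, after the lifting theorem. We need only a very weak form of it. The statement about $W$ is its well-known formal \'etaleness, which Lee and Lee in \cite[Lemma 2.8]{LL2} derive, in greater generality, from the theory of formal smoothness. Our direct proof uses the classical Witt polynomial $X^p+pY$. The estimate for the nearest root is standard and goes back to Krasner (see also \cite[\S1]{Fo}). P.~Velavan in \cite{Ve} and Lee and Lee in \cite[Lemma 2.16]{LL2} apply it to residue rings, and theirs are the closest arguments to ours. The division by $p$ puts our threshold for $m$ lower by $e_2$ than the one given by that estimate for residue rings.

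In Section \ref{sec:prelim}, we fix the definitions and state the two textbook facts that we use. In Section \ref{sec:lifting}, we answer Question \ref{q} by proving a single lifting theorem. In Subsections \ref{sub:tame} and \ref{sub:general}, we read off the two parts of Fact \ref{fact:Lee}, a bound depending only on the ramification indices, and a criterion for isomorphism.

\section{Preliminaries}\label{sec:prelim}
Throughout, $K$, $K_1$ and $K_2$ are complete discrete valued fields of mixed characteristic $(0,p)$. Every valuation is written $\nu$ and is normalized by $\nu(p)=1$, so that it is the $p$-adic valuation on $\BZ$. We write $R$, $\fm$ and $e$ for the valuation ring, the maximal ideal and the ramification index of $K$, and add subscripts for $K_1$ and $K_2$. A uniformizer of $K$ has value $1/e$. A homomorphism $K_1\to K_2$ is a field embedding preserving $\nu$.

\begin{fact}[{\cite[Ch.~I, \S6 and Ch.~II, \S\S2, 5]{Se}}]\label{fact:basic}\leavevmode
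\begin{enumerate}
\item The valuation of $K$ extends uniquely to the algebraic closure $K^{alg}$.
\item If the residue field of $K$ is perfect, then $R$ contains its Witt ring $W$, a complete discrete valuation ring with uniformizer $p$ and the same residue field. For each uniformizer $\pi$ of $K$, we have $R=W[\pi]$, and the minimal polynomial of $\pi$ over $F=W[1/p]$ is an Eisenstein polynomial $q\in W[T]$ of degree $e$.
\end{enumerate}
\end{fact}

\begin{remdef}\label{def:MD}
In the situation of Fact \ref{fact:basic}(2), let $\rho$ be a root of $q$, and put
\begin{equation}\label{eq:MD}
M(K)=\max_{\rho'\ne\rho}\nu(\rho-\rho'),\qquad D(K)=\sum_{\rho'\neq\rho}\nu(\rho-\rho'),
\end{equation}
where $\rho'$ runs over the other roots. For $e=1$ we put $M(K)=1$ and $D(K)=0$. By Fact \ref{fact:basic}(1), these numbers do not depend on $\rho$. They do not depend on $\pi$ either. Indeed, any two uniformizers $\pi,\varpi$ are polynomials over $W$ in each other, so $\nu(\pi-\tau\pi)=\nu(\varpi-\tau\varpi)$ for each $F$-embedding $\tau:K\to F^{alg}$. Since every root of $q$ has value $1/e$, we have
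\begin{equation}\label{eq:easy}
M(K)\ge 1/e,\qquad 1-1/e\le D(K)\le (e-1)M(K).
\end{equation}
\end{remdef}

\begin{definition}[{\cite{Kr}, \cite[Section 2]{Le}}]\label{def:hyper}
For $n\ge1$, the \emph{$n$-th valued hyperfield} $\CH_n(K)$ is the set of classes $[x]=x(1+\fm^n)$, $x\in K$, with
\[
[x][y]=[xy],\qquad [x]+[y]=\{[x'+y'] : x'\in[x],\ y'\in[y]\},\qquad \nu([x])=\nu(x).
\]
We regard classes as subsets of $K$. A map $f:\CH_n(K_1)\to\CH_m(K_2)$ is a \emph{homomorphism} if it preserves $[0]$, $[1]$ and products, and if for all $\alpha,\beta$,
\[
f(\alpha+\beta)\subset f(\alpha)+f(\beta),\qquad \nu(\alpha)\le\nu(\beta)\Leftrightarrow\nu(f(\alpha))\le\nu(f(\beta)).
\]
It is \emph{over $p$} if $f([p])=[p]$. It is \emph{induced} by $g:K_1\to K_2$ if $f([x])=[g(x)]$ for all $x\in K_1$.
\end{definition}

\textbf{From now on the residue field of $K_1$ is perfect.} We fix a uniformizer $\pi$ of $K_1$. The letters $W,F,q$ refer to $K_1$ and $\pi$, and we write $M=M(K_1)$ and $D=D(K_1)$. The residue field of $K_2$ may be arbitrary.

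\begin{definition}[{\cite[Definition 3.14]{Le}}]\label{def:lifting}
A homomorphism $g:K_1\to K_2$ is a \emph{lifting} (at $\pi$) of $f:\CH_n(K_1)\to\CH_m(K_2)$ if:
\begin{enumerate}
\item[(L1)] $\nu(g(\pi)-b)>M$ for some $b\in f([\pi])$;
\item[(L2)] $f$ and $g$ give the same map $\CH_1(K_1)\to\CH_1(K_2)$, that is, $g(x)\in x'(1+\fm_2)$ whenever $x\in K_1$ and $x'\in f([x])$.
\end{enumerate}
\end{definition}

\section{Lifting}\label{sec:lifting}
We first turn a homomorphism of hyperfields into a ring homomorphism, and then lift that on $W$.

\begin{lemma}\label{lem:ring}
Let $f:\CH_n(K_1)\to\CH_m(K_2)$ be a homomorphism. For each $x\in R_1$, the set $f([x])$ lies in a single coset $\varphi(x)\in R_2/\fm_2^m$, and it equals that coset if $x$ is a unit. The map $\varphi:R_1\to R_2/\fm_2^m$ is a ring homomorphism.
\end{lemma}
\begin{proof}
Let $x'\in f([x])$. Comparing $\nu(x)$ with $\nu(1)$ shows that $x'\in R_2$, and that $x'$ is a unit if $x$ is. So $x'(1+\fm_2^m)\subset x'+\fm_2^m$, with equality for units. Like $f$, the map $\varphi$ preserves $1$ and products. Since $f([x+y])\in f([x])+f([y])$, the class $f([x+y])$ contains some $x'+y'$ with $x'\in f([x])$ and $y'\in f([y])$. Hence $\varphi$ is additive.
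\end{proof}

\begin{lemma}\label{lem:W}
For $j\ge1$, every ring homomorphism $\psi:W\to R_2/\fm_2^j$ is the reduction of a unique ring homomorphism $W\to R_2$.
\end{lemma}
\begin{proof}
As $R_2$ is complete, it suffices to lift $\psi$ uniquely to $R_2/\fm_2^{j+1}$. Consider the ring $B=\{(x,X)\in W\times R_2: X\in\psi(x)\}$. Since $W/pW$ is perfect, every element of $W$ has the form $x^p+py$. By the binomial theorem, $X^p+pY$ modulo $\fm_2^{j+1}$ depends only on $X,Y$ modulo $\fm_2^j$. So the only possible lift is
\[
x^p+py\longmapsto X^p+pY+\fm_2^{j+1},\qquad (x,X),(y,Y)\in B.
\]
The pairs $(x^p+py,X^p+pY)$ form a subring of $B$, because the $p$-th powers form a subring of $B/pB$. Hence the rule is a well-defined homomorphism lifting $\psi$, provided that $x^p+py=0$ implies $X^p+pY\in\fm_2^{j+1}$. If $x^p+py=0$, then $x=pz$ and $y=-p^{p-1}z^p$ for some $z\in W$. Choosing $Z\in\psi(z)$, we may take $X=pZ$ and $Y=-p^{p-1}Z^p$, and then $X^p+pY=0$.
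\end{proof}

\begin{theorem}\label{thm:main}
Let $f:\CH_n(K_1)\to\CH_m(K_2)$ be a homomorphism over $p$. Suppose that $m>e_2(D+M-1)$, or equivalently, that
\[
r:=1+m/e_2-D>M.
\]
Then $f$ has a unique lifting $g$. Moreover, for each $x\in K_1^\times$ there is $b_x\in f([x])$ such that
\begin{equation}\label{eq:close}
\nu\big(g(x)/b_x-1\big)\ge r-1/e_1,\qquad\text{and}\qquad \nu\big(g(x)-b_x\big)\ge r\ \text{ if }x\in R_1.
\end{equation}
In particular, the same $g$ is the lifting at every uniformizer.
\end{theorem}
\begin{proof}
Take $\varphi$ from Lemma \ref{lem:ring}, and let $\sigma:W\to R_2$ be the lift of $\varphi|_W$ given by Lemma \ref{lem:W}. Fix $b\in f([\pi])$. If $P^\sigma$ denotes the image of $P\in W[T]$ under $\sigma$, then
\begin{equation}\label{eq:eval}
\varphi(P(\pi))=P^\sigma(b)+\fm_2^m .
\end{equation}
Since $\sigma$ fixes $p$ and preserves units, it preserves $\nu$. So it extends to an embedding $F^{alg}\to K_2^{alg}$, which preserves $\nu$ by Fact \ref{fact:basic}(1). Thus the roots of $q^\sigma$ have value $1/e_1$, and have the same mutual distances as the roots of $q$.

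\emph{Finding a root.} Write $q=T^{e_1}+ph$ with $h\in W[T]$, so that $\pi^{e_1}/p=-h(\pi)$. As $f$ is over $p$, we have $b^{e_1}/p\in f([\pi^{e_1}/p])$. By \eqref{eq:eval}, $b^{e_1}/p\equiv-h^\sigma(b)$ modulo $\fm_2^m$, that is,
\begin{equation}\label{eq:gain}
q^\sigma(b)\in p\,\fm_2^m .
\end{equation}
Choose a root $\rho$ of $q^\sigma$ with $\nu(b-\rho)$ maximal. Each other root $\rho'$ satisfies $\nu(b-\rho')\le\nu(\rho-\rho')$ by the ultrametric inequality. Hence
\[
1+m/e_2\le\nu(q^\sigma(b))=\nu(b-\rho)+\sum_{\rho'\ne\rho}\nu(b-\rho')\le\nu(b-\rho)+D,
\]
and $\nu(b-\rho)\ge r>M\ge1/e_1$. In particular $\nu(b)=1/e_1$. The other roots have $\nu(b-\rho')\le\nu(\rho-\rho')\le M$, so
\begin{equation}\label{eq:only}
\rho\text{ is the only root of }q^\sigma\text{ with }\nu(b-\rho)>M.
\end{equation}
Every automorphism of $K_2^{alg}$ over $K_2$ preserves $\nu$, $b$ and $q^\sigma$, and therefore fixes $\rho$. So $\rho\in K_2$, and $\sigma$ extends to a field embedding $g:K_1=F(\pi)\to K_2$ with $g(\pi)=\rho$.

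\emph{Comparing $g$ with $f$.} Write $x\in K_1^\times$ as $\pi^jP(\pi)$, with $j\in\BZ$, $P\in W[T]$ and $P(0)\in W^\times$. By \eqref{eq:eval} and Lemma \ref{lem:ring}, applied to the unit $P(\pi)$,
\[
b_x:=b^jP^\sigma(b)\in f([x]),\qquad\text{while}\qquad g(x)=\rho^jP^\sigma(\rho).
\]
Both $P^\sigma(b)$ and $P^\sigma(\rho)$ are units, so in particular $g$ preserves $\nu$. Put $\fa=\{y\in K_2:\nu(y)\ge r-1/e_1\}\subset\fm_2$. The quotients $\rho/b$ and $P^\sigma(\rho)/P^\sigma(b)$ lie in the group $1+\fa$, and hence so does $g(x)/b_x$. If $j\ge0$, then $\rho-b$ divides $g(x)-b_x$ in $R_2$. This proves \eqref{eq:close}, which gives (L2), and (L1) at every uniformizer.

\emph{Uniqueness.} Let $g'$ be a lifting at $\pi$. By (L2), $g'$ maps $W$ into $R_2$ and agrees there with $g$ modulo $\fm_2$. Lemma \ref{lem:W} with $j=1$ gives $g'|_W=\sigma$, so $g'(\pi)$ is a root of $q^\sigma$. By (L1), $\nu(g'(\pi)-b')>M$ for some $b'\in b(1+\fm_2^m)$. By \eqref{eq:easy}, $\nu(b'-b)\ge 1/e_1+m/e_2\ge r>M$. So $g'(\pi)=\rho$ by \eqref{eq:only}, and $g'=g$.
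\end{proof}

If $e_1=1$, the theorem applies for every $m$, the lifting induces $f$ by \eqref{eq:close}, and (L2) alone determines it. So our convention for $M$ in that case costs nothing.

\subsection{Tamely ramified case}\label{sub:tame}
Write $q=\sum a_iT^i$. The nonzero terms $ia_i\pi^{i-1}$ of $q'(\pi)$, for $1\le i\le e_1$, have distinct values modulo $\BZ$. So $D=\nu(q'(\pi))$ is the least of these values, and the term $i=e_1$ gives the first of the bounds
\begin{equation}\label{eq:diff}
D\le 1-1/e_1+\nu(e_1),\qquad M\le 1/e_1+\nu(e_1).
\end{equation}
The second is trivial for $e_1=1$. Otherwise it follows from the first, since $D\ge M+(e_1-2)/e_1$ by \eqref{eq:MD}.

\begin{corollary}\label{cor:tame}
Suppose $p\nmid e_1$. For all $n,m\ge1$, every homomorphism $f:\CH_n(K_1)\to\CH_m(K_2)$ over $p$ is induced by a unique homomorphism $K_1\to K_2$.
\end{corollary}
\begin{proof}
By \eqref{eq:easy} and \eqref{eq:diff}, $D=1-1/e_1$ and $M=1/e_1$. So Theorem \ref{thm:main} applies with $r-1/e_1=m/e_2$, and \eqref{eq:close} says that $[g(x)]=f([x])$. Any homomorphism inducing $f$ is a lifting, and so equals $g$.
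\end{proof}

\subsection{Generally ramified case}\label{sub:general}
We now recover the main theorem of \cite{Le}.

\begin{corollary}\label{cor:general}
Suppose that $m>M(K_1)e_1e_2-e_2$, or that $m>2e_2\nu(e_1)$. Then for every $n\ge1$, every homomorphism $\CH_n(K_1)\to\CH_m(K_2)$ over $p$ has a unique lifting, which does not depend on the uniformizer. In particular, Fact \ref{fact:Lee}(1) holds.
\end{corollary}
\begin{proof}
We have $D+M\le e_1M$ by \eqref{eq:easy}, and $D+M\le1+2\nu(e_1)$ by \eqref{eq:diff}. So either hypothesis implies that of Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:iso}
Let $n>2e_2\nu(e_1)$. Then $K_1\cong K_2$ if and only if $\CH_n(K_1)$ and $\CH_n(K_2)$ are isomorphic over $p$.
\end{corollary}
\begin{proof}
An isomorphism of the valued fields induces one of the hyperfields over $p$. Conversely, let $g$ be the lifting of an isomorphism over $p$. By (L2), for each $y\in K_2^\times$ there is $x\in K_1$ with $\nu(y-g(x))>\nu(y)$. Repeating this with $y-g(x)$ shows that $g(K_1)$ is dense in $K_2$. It is also complete, so it equals $K_2$.
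\end{proof}

This criterion is proved in \cite[Corollary 3.19]{Le} for $n>e_2(1+e_1^2)$. It is the form in which lifting enters the relative completeness theorem \cite[Theorem 5.8]{Le}, and we leave that deduction as it is.

\begin{remark}
We used $f([p])=[p]$ only for \eqref{eq:gain}. For an arbitrary homomorphism $f$, taking $P=q$ in \eqref{eq:eval} gives $q^\sigma(b)\in\fm_2^m$, and the rest of the proof goes through with $r=m/e_2-D$. So $f$ has a unique lifting whenever $m>e_2(D+M)$. This is the threshold that appears for residue rings in \cite{Ve,LL2}.
\end{remark}

The strict inequality in Theorem \ref{thm:main} cannot be made weak. We show this with a pair of fields used in \cite{Ve}.

\begin{example}
Let $K_i=\BQ_2(\pi_i)$, where $\pi_1^2=2$ and $\pi_2^2=10$. There is no embedding $K_1\to K_2$, since neither $2$ nor $5$ is a square in $\BQ_2$. Here $D=M=3/2$, so Theorem \ref{thm:main} asks for $m>4$, while Fact \ref{fact:Lee}(1) asks for $m>6$.

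We have $\fm_i^4=4R_i$, and there is a ring isomorphism $\theta:R_1/4R_1\to R_2/4R_2$ sending $\pi_1$ to $\pi_2$. Define $f:\CH_4(K_1)\to\CH_4(K_2)$ by $f([0])=[0]$ and $f([u\pi_1^j])=[\theta(u)\pi_2^j]$ for units $u$. This bijection preserves products and values. Every sum of two nonzero classes in $\CH_4(K_i)$ is a multiple of a sum
\[
[u]+[v\pi_i^j]=\{[z]:z\in u+v\pi_i^j+4R_i\}
\]
with $u,v$ units and $j\ge0$. So $f$ preserves sums too, and is an isomorphism. It is over $2$, because $f([2])=[10]=[2]$.
\end{example}

\end{document}
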